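# A short proof of the three-point formula for the mean Euler characteristic of a random excursion set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachièze-Rey showed that the mean Euler characteristic of an excursion set of a planar $C^{1,1}$ random field is a limit of sums of three-point probabilities. We give a short, self-contained proof of the general form of this theorem. It uses Euler's formula for plane graphs, compactness, and a count of dyadic cubes. In the bounded-density case, the same proof lowers the moment assumption from $p>6$ to $p>3$. An example shows that the theorem fails for $p=3$.

## 1. The theorem

### Setting

Distances and Lipschitz constants refer to the maximum norm. Squares and boxes are axis-parallel, and $u_1,\dots,u_d$ is the canonical basis of $\mathbb R^d$. We write $n(A)$ for the number of bounded path components of a set $A$. In the plane, $\chi(A)=n(A)-n(A^c)$.

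A *window* $W\subset\mathbb R^d$ is a finite union of compact boxes with nonempty interiors, no two sharing a vertex. These are the bounded polyrectangles of [1]. On a first reading one may take $W$ to be a rectangle.

Following [1], let $I(x)=\{1,\dots,d\}$ for $x$ in the interior of $W$. For $x\in\partial W$, let $I(x)$ be the set of $i$ such that $x\pm tu_i\in\partial W$ for arbitrarily small $t>0$. A *corner* is a point with $I(x)=\emptyset$. We use three elementary facts.

* **(W1)** If $i\in I(x)$, then $x+tu_i\in W$ for all small $|t|$.
* **(W2)** If $i\notin I(x)$, then $x_i$ is a coordinate of a vertex of one of the boxes. So $\{x:I(x)=I\}$ lies in finitely many affine subspaces of dimension $|I|$.
* **(W3)** If $d=2$, then inside any sufficiently small square, $W$ coincides with the empty set, the plane, a half-plane, or one or three quadrants meeting at a corner of $W$ in that square. (Two opposite quadrants would require a shared vertex.)

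Let $f$ be a random field on $W$ with $C^1$ paths. Let $L$ be the largest of the Lipschitz constants of $f,\partial_1f,\dots,\partial_df$ on $W$. Replacing $f$ by $f-\lambda$, we take the level to be $0$ and put
$$F=\{x\in W:f(x)\ge0\}.$$
Call $f$ *regular* if at each zero $x$ of $f$ there is an $i\in I(x)$ with $\partial_if(x)\neq0$. For $A\subset\mathbb R^2$, put
$$X_\varepsilon(x;A)=\mathbf 1\{x\in A,\ x+\varepsilon u_1\notin A,\ x+\varepsilon u_2\notin A\}-\mathbf 1\{x\notin A,\ x-\varepsilon u_1\in A,\ x-\varepsilon u_2\in A\}.$$

**Theorem.** *Suppose that $\mathbf E L^p<\infty$ and that one of the following holds, with a constant $\kappa$.*

**(A)** *$d=2$, $p>3$, and for every $x\in W$ the vector $(f(x),\partial_1f(x),\partial_2f(x))$ has a density bounded by $\kappa$.*

**(B)** *For some $\alpha>1$ we have $p>d\alpha/(\alpha-1)$ and*
$$\mathbf P\big(|f(x)|\le t,\ |\partial_if(x)|\le t\text{ for all }i\in I(x)\big)\le\kappa\, t^{\alpha|I(x)|}\qquad(t>0)$$
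*at every $x\in W$ that is not a corner. At corners, $\mathbf P(f(x)=0)=0$.*

*Then the following hold.*

**(i)** *The field $f$ is almost surely regular, $\mathbf E\,n(F)<\infty$, and $\mathbf E\,n(F^c)<\infty$.*

**(ii)** *If $d=2$, then*
$$\mathbf E\chi(F)=\lim_{\varepsilon\to0}\sum_{x\in\varepsilon\mathbb Z^2}\mathbf EX_\varepsilon(x;F)=\lim_{\varepsilon\to0}\varepsilon^{-2}\int_{\mathbb R^2}\mathbf EX_\varepsilon(x;F)\,dx.\tag{1}$$

**(iii)** *Suppose moreover that $f$ is the restriction of a stationary $C^1$ field on $\mathbb R^2$, and let $G=\{x\in\mathbb R^2:f(x)\ge0\}$. Then the limits*
$$\bar\chi=\lim_{\varepsilon\to0}\varepsilon^{-2}\,\mathbf EX_\varepsilon(0;G),\qquad\sigma_i=\lim_{\varepsilon\to0}\varepsilon^{-1}\,\mathbf P(0\in G,\ \varepsilon u_i\notin G)$$
*exist and are finite, and*
$$\mathbf E\chi(F)=|W|\,\bar\chi+\tfrac12(\ell_1\sigma_1+\ell_2\sigma_2)+\chi(W)\,\mathbf P(0\in G).\tag{2}$$
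*Here $|W|$ is the area of $W$, and $\ell_i$ is the total length of its sides parallel to $u_i$.*

### Previous work

The theorem is due to Lachièze-Rey [1], with $p>6$ in case (A). Case (A) covers his Theorem 1, case (B) is his general Theorem 7, and (2) is the Euler characteristic formula of his Theorem 9. Section 7 compares the statements and records three small corrections to the printed ones.

The only earlier proof I know is spread over [1] and its companion paper [2]. It has five stages:

1. A digitisation theorem for sets with inner and outer rolling balls [2, Theorem 2.7].
2. A bound on the number of digital components by two kinds of "entanglement pairs" [2, Theorem 2.12].
3. A case analysis of these pairs, using the implicit function theorem [1, Lemma 15].
4. Bounds by singular integrals, and estimates of their means [1, Theorems 3 and 7].
5. A separate result on stationary random sets [2, Proposition 3.1].

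Related results have different hypotheses or conclusions. Adler and Taylor [3] treat $C^2$ Morse fields. Rataj [4] treats stationary sets of positive reach under integrability assumptions on their curvature measures. Biermé and Desolneux [5] study discretisation in a weak sense with respect to the level. Mischaikow and Wanner [6], and Beliaev and Muirhead [7], bound the probability that a discretisation has the wrong topology.

### What is new

The proof below uses no result from [1] or [2]. There are three simplifications.

* We add one diagonal to each lattice square. The three-point sum is then a difference of two cluster counts for *every* configuration (Lemma 1).
* Cluster counts involve only connectivity. They stabilise by a compactness argument, with no appeal to curvature, reach or the implicit function theorem (Lemma 2).
* We mark a maximum of $|f|$ in each lattice cluster, just as in each component. One count of dyadic cubes then bounds both numbers (Lemmas 3 and 4). This replaces stages 2–4.

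The stationary formula is read off from the lattice sum. To my knowledge, the range $3<p\le6$ in (A) and its sharpness are also new.

From [1] I keep the use of dominated convergence, and the observation that a small component has a critical point close to a zero. Lemma 1 is classical in percolation theory [8]. Lemma 4 is a quantitative form of Bulinskaya's argument [9]; compare [10]. Dyadic subdivision has been used to control nodal sets before, for instance in [6] and [11].

## 2. The three-point sum counts clusters

In Sections 2 and 3, $d=2$ and $f$ is deterministic.

A *lattice of mesh $\varepsilon$* is a translate $\Lambda$ of $\varepsilon\mathbb Z^2$, and its points are *sites*. Triangulate the plane by the horizontal and vertical lattice edges and the diagonals $[x+\varepsilon u_1,x+\varepsilon u_2]$. Colour a site black if it lies in $F$ and white otherwise. A *cluster* is a maximal connected set of sites of one colour.

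Let $n^+(\Lambda)$ and $n^-(\Lambda)$ be the numbers of finite black and finite white clusters. "For fine lattices" means for all lattices of sufficiently small mesh, uniformly in the translation.

**Lemma 1.** $\displaystyle\sum_{x\in\Lambda}X_\varepsilon(x;F)=n^+(\Lambda)-n^-(\Lambda)$.

*Proof.* Let $a,b,c,e$ be the values of $\mathbf 1_F$ at $x$, $x+\varepsilon u_1$, $x+\varepsilon u_2$, $x+\varepsilon u_1+\varepsilon u_2$. After shifting the second term of $X_\varepsilon$, the sum becomes $\sum_{x\in\Lambda}Y(x)$, where
$$Y(x)=a(1-b)(1-c)-(1-e)bc=a-(ab+ac+bc)+(abc+bce).\tag{3}$$
So the sum is $V-E+T$, where $V,E,T$ count the sites, edges and triangles all of whose vertices are black.

Consider the plane graph of black sites and black edges. Its complement consists of the open black triangles and the open stars of the white sites. (The open star of a site is the interior of the union of its six triangles.) Two such stars meet exactly when their centres are adjacent. So the graph has $T+n^-$ bounded faces, and Euler's formula gives $V-E+T+n^-=n^+$. ∎

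## 3. Fine lattices see the components

**Lemma 2.** *If $f$ is $C^1$ and regular, then $n^+(\Lambda)=n(F)$ and $n^-(\Lambda)=n(F^c)$ for fine lattices.*

*Proof.* Let $A$ be $F$ or $F^c$. The interior of $A$ is dense in $A$: the set $F^c$ is open, and by regularity and (W1) every zero of $f$ is a limit of points where $f>0$.

Call an open set $U$ *good* if $A\cap U$ lies in one path component of $A$ and, for fine lattices, the sites of $A\cap U$ lie in one cluster. We allow $A\cap U=\emptyset$.

*Step 1: every point $z\in\mathbb R^2$ has a good neighbourhood.*

Suppose that $z$ is not a zero of $f$; this includes $z\notin W$. By (W3), every small open square centred at $z$ meets $A$ in the empty set, a rectangle or an L-shaped region. Such a square is good.

Suppose that $f(z)=0$. Choose $u=\pm u_i$, with $i\in I(z)$, such that $\partial_uf(z)>0$ if $A=F$, and $\partial_uf(z)<0$ if $A=F^c$. In a small open square $S$ centred at $z$, this derivative keeps its sign, and motion in direction $u$ neither enters nor leaves $W$. So a point of $A$ moving in direction $u$ stays in $A$ while it stays in $S$.

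Fix $t>0$ with $z+tu\in S$. This point is not a zero, so it is the centre of a good square $U'\subset S$, of radius $2\rho$ say. Let $U$ be the open square of radius $\rho$ centred at $z$. Every point of $A\cap U$ slides within $A$ into $U'$. If $\varepsilon<\rho$, every site of $A\cap U$ does the same in $\lfloor t/\varepsilon\rfloor$ lattice steps. Hence $U$ is good.

*Step 2: gluing.*

The exterior of a large square is good. By compactness, finitely many good sets $U_j$ cover the plane. Form a graph whose vertices are the nonempty sets $A_j=A\cap U_j$, two of them being joined if they meet. For each component of this graph, take the union of its sets $A_j$. These unions are disjoint and relatively open in $A$, and each lies in one path component. So they are the path components of $A$.

Every nonempty $A_j\cap A_k$, including the case $j=k$, has interior points and hence contains a site of every fine lattice. So the sites in each path component form a nonempty subset of one cluster. Conversely, once $\varepsilon$ is below a Lebesgue number of the cover, adjacent sites of $A$ lie in a common $A_j$, and hence in one path component.

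Thus the clusters in $A$ are exactly the traces on $\Lambda$ of its path components. The only unbounded component, that of $F^c$, gives the only infinite cluster. ∎

## 4. An integrable bound

Now $d$ is arbitrary. A *dyadic cube* is a set $Q=r(j+[0,1)^d)$ with $j\in\mathbb Z^d$ and $r\in\{1,\frac12,\frac14,\dots\}$. Let $3Q$ be the closed concentric cube of side $3r$.

Call $Q$ *critical* if $3Q\cap W$ contains a zero of $f$ and also a point $y$ such that
$$I(y)\ne\emptyset,\qquad|\partial_if(y)|\le2Lr\quad\text{for all }i\in I(y).\tag{4}$$
Let $N$ be the total number of critical cubes of all sizes.

**Lemma 3.** *There are $C,\varepsilon_0>0$, depending only on $W$, such that:*

(a) $n(F)+n(F^c)\le C(1+N)$;

(b) *if $d=2$, then $n^+(\Lambda)+n^-(\Lambda)\le C(1+N)$ for every lattice of mesh $\varepsilon<\varepsilon_0$.*

*Proof.* Both parts follow from one observation.

> $(*)$ If $M\subset W$ and every dyadic cube containing two points of $M$ is critical, then $\#M\le C+2^dN$.

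Indeed, the number of dyadic cubes of side $r$ that meet $M$ is at most $C$ for $r=1$, and tends to $\#M$ as $r\to0$. When $r$ is halved, it increases by at most $2^d$ times the number of critical cubes of side $r$.

(a) In each path component $K$ of $F$ or of $W\setminus F$, mark a point $v$ maximising $|f|$ on $K$. Such a point exists. This is clear if $f=0$ on $K$. Otherwise a maximiser on $\overline K$ is not a zero, so it belongs to $K$, because $W$ is locally path connected.

We have $\partial_if(v)=0$ for $i\in I(v)$. Otherwise, by (W1), we could increase $|f|$ by moving along $\pm u_i$ within $K$.

Discard the marks at corners. Let $M$ be the set of remaining marks in one of the boxes that make up $W$. Two points of $M$ lie in different components, so the segment between them contains a zero. A dyadic cube containing both is therefore critical, with either point as $y$.

Apply $(*)$ and sum over the boxes. This proves (a), since $F^c=(W\setminus F)\cup W^c$ and $W^c$ has finitely many components.

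(b) A finite cluster that misses $W$ is a cluster of $W^c$. For small $\varepsilon$ there are at most $n(W^c)$ of these, by Lemma 2 for the constant function $1$.

In each cluster that meets $W$, mark a site $v\in W$ maximising $|f|$. Discard $v$ if the square $S=v+[-\varepsilon,\varepsilon]^2$ contains a corner of $W$. This discards at most nine marks per corner.

For a remaining mark, (W3) shows that $S$ meets at most one side of $W$. Take $y\in S$ on that side, or $y=v$ if there is none. For $i\in I(y)$, the segment $[v-\varepsilon u_i,v+\varepsilon u_i]$ lies in $W$. Each endpoint is either in the cluster of $v$ or of the opposite colour. So $f(v)$ is at least both endpoint values if $v$ is black, and at most both if $v$ is white. Hence $\partial_if$ vanishes somewhere on the segment, and
$$|\partial_if(y)|\le2L\varepsilon\qquad(i\in I(y)).$$

Let $M$ be the set of remaining marks in one box $R$ of $W$. Suppose that a dyadic square $Q$ of side $r$ contains two points of $M$. Then $r>\varepsilon$, so the point $y$ attached to either mark lies in $3Q$ and satisfies (4). The sites of $Q\cap R$ form a connected rectangular array that meets two clusters. Both colours therefore occur in it, and $f$ has a zero in the convex set $Q\cap R$.

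So $Q$ is critical. Apply $(*)$ and sum over the boxes. ∎

**Lemma 4.** *Under (A) or (B), $N$ is bounded by an integrable random variable.*

*Proof.* Fix a nonempty $I\subset\{1,\dots,d\}$ and put $k=|I|$. By (W2), there are $O(r^{-k})$ dyadic cubes $Q$ of side $r$ for which $3Q\cap W$ contains a point $x$ with $I(x)=I$. Fix such a $Q$ and a nonrandom such $x$.

Let $H$ be the event that $Q$ is critical through a point $y$ with $I(y)=I$. It suffices to show, for small $r$, that $H$ lies in a measurable event of probability $O(r^\beta)$ with $\beta>k$. We can then sum over $Q$, $I$ and dyadic $r$.

By Markov's inequality, $\mathbf P(L>t)\le Ct^{-p}$. On $H\cap\{L\le t\}$, since $3Q$ has diameter $3r$,
$$|f|\le3tr\quad\text{and}\quad|\partial_if|\le5tr\ \ (i\in I)\qquad\text{throughout }3Q\cap W.\tag{5}$$

*Case (B).* Evaluating (5) at $x$ gives
$$\mathbf P(H)\le C\big(t^{-p}+(tr)^{\alpha k}\big).$$
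Choosing $t$ to make the two terms equal gives $\beta=p\alpha k/(p+\alpha k)$. This exceeds $k$ because $p>k\alpha/(\alpha-1)$.

*Case (A).* If $k=1$, we use (5) and bound the other partial derivative by $L\le t$. If $k=2$, then by (W3) we can join $x$ to a zero by at most two segments in $3Q\cap W$. The gradient bound in (5) then gives $|f(x)|\le60tr^2$.

In both cases $(f(x),\nabla f(x))$ lies in a fixed box of volume $Ct^3r^{2k}$. Hence
$$\mathbf P(H)\le C\big(t^{-p}+t^3r^{2k}\big).$$
Making the two terms equal gives $\beta=2kp/(p+3)$. This exceeds $k$ because $p>3$. ∎

## 5. Proof of the theorem

**(i)** The expectations are finite by Lemmas 3(a) and 4. Almost surely no corner is a zero. If regularity failed at any other point, every dyadic cube containing that point would be critical, and $N$ would be infinite.

**(ii)** For $s\in[0,1)^2$, put
$$Z_\varepsilon(s)=\sum_{x\in\varepsilon(s+\mathbb Z^2)}X_\varepsilon(x;F).$$
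By Lemmas 1 and 2, almost surely $Z_\varepsilon(s)=\chi(F)$ for all small $\varepsilon$ and all $s$. By Lemmas 1 and 3(b), $|Z_\varepsilon(s)|\le C(1+N)$ for $\varepsilon<\varepsilon_0$. Both formulas in (1) follow by dominated convergence, applied to $Z_\varepsilon(0)$ and to
$$\int_{[0,1)^2}Z_\varepsilon(s)\,ds=\varepsilon^{-2}\int_{\mathbb R^2}X_\varepsilon(x;F)\,dx.$$

**(iii)** Put
$$m=\mathbf EX_\varepsilon(0;G),\qquad q_i=\mathbf P(0\in G,\ \varepsilon u_i\notin G),\qquad\theta=\mathbf P(0\in G).$$
We sum the means of the terms (3) over the closed lattice squares. For the squares containing no corner of $W$, (W3) and stationarity give the following.

| Vertices in $W$ | $\mathbf EY$ | Number of squares |
|---|---|---|
| all four | $m$ | $(\lvert W\rvert+o(1))\,\varepsilon^{-2}$ |
| the bottom two only | $q_1$ | $(\ell_1/2+o(1))\,\varepsilon^{-1}$ |
| the left two only | $q_2$ | $(\ell_2/2+o(1))\,\varepsilon^{-1}$ |

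All other squares without a corner have $Y=0$. The counts use that the top sides of $W$ have total length $\ell_1/2$, and the right sides $\ell_2/2$.

There remain the $O(1)$ squares that contain a corner $z$. Let $Y_1$ be the value of $Y$ for the constant function $1$. Since $f(z)\ne0$ almost surely, on these squares $Y=\mathbf 1\{z\in G\}\,Y_1$ with probability $1-o(1)$. Now $Y_1$ vanishes on all other squares, and its sum is $\chi(W)$ for small $\varepsilon$, by Lemmas 1 and 2. So the corner squares contribute $\chi(W)\theta+o(1)$. By (1),
$$\big(|W|+o(1)\big)\frac m{\varepsilon^2}+\sum_{i=1}^2\Big(\frac{\ell_i}2+o(1)\Big)\frac{q_i}\varepsilon\ \longrightarrow\ \mathbf E\chi(F)-\chi(W)\theta.\tag{6}$$

By stationarity, the hypotheses also hold for every rectangle inside $W$. Apply (6) to three such rectangles, of sizes $h\times h$, $2h\times h$ and $h\times2h$. This gives a linear system for $(m/\varepsilon^2,q_1/\varepsilon,q_2/\varepsilon)$. Its right-hand side converges, and its matrix tends to
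$$\begin{pmatrix}h^2&h&h\\2h^2&2h&h\\2h^2&h&2h\end{pmatrix},$$
which has determinant $-h^4\ne0$. So the three ratios have finite limits, and (6) becomes (2). ∎

## 6. The exponent 3 is sharp

This section is not needed for the theorem.

**Proposition.** *There is a stationary smooth field on $\mathbb R^2$ such that $(f(0),\nabla f(0))$ has a bounded density and $\mathbf EL^3<\infty$, but $\mathbf E\,n(F)=\infty$ for every window.*

*Proof.* Take independent random variables $a_0,a_1,a_2$, uniform on $[1,1.1]$, and $\omega_1,\omega_2$, uniform on $[0,2\pi)$. The field
$$g(x)=a_1\cos(x_1+\omega_1)+a_2\cos(x_2+\omega_2)-a_0$$
is stationary. It is negative on the lines $x_i+\omega_i\in\pi+2\pi\mathbb Z$, and positive at the centre of each cell that they bound. So each cell contains a component of $\{g\ge0\}$.

The vector $(a_i\cos\omega_i,a_i\sin\omega_i)$ has a bounded density with compact support. Hence $\partial_1g(0)$ and $\partial_2g(0)$, which are independent, have bounded densities. Given all the variables except $a_0$, the value $g(0)$ has density at most $10$. So $(g(0),\nabla g(0))$ has a bounded density $\varphi$. Its support is compact and avoids the origin, because $|g|\ge0.9$ at every critical point.

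Let $\nu$ be independent of $g$, with $\mathbf P(\nu=j)=c\,j^{-2}64^{-j}$ for $j\ge1$. Put
$$r_j=j^{-1/2}8^{-j},\qquad f(x)=4^\nu r_\nu^2\,g(x/r_\nu).$$
Then $L\le C4^\nu$, so $\mathbf EL^3\le C\sum j^{-2}<\infty$. On $\{\nu=j\}$ with $j$ large, $n(F)\ge c'r_j^{-2}=c'j\,64^j$ for some $c'>0$. Since $\sum1/j$ diverges, $\mathbf E\,n(F)=\infty$.

Finally, $(f(0),\nabla f(0))=D_\nu(g(0),\nabla g(0))$, where
$$D_j=\operatorname{diag}\big(j^{-1}16^{-j},\ j^{-1/2}2^{-j},\ j^{-1/2}2^{-j}\big),\qquad\det D_j=j^{-2}64^{-j}.$$
So this vector has density $c\sum_j\varphi(D_j^{-1}\zeta)$ at $\zeta$. The norm of $D_j^{-1}\zeta$ at least doubles when $j$ increases by one. The number of nonzero terms is therefore bounded uniformly in $\zeta$, and the density is bounded. ∎

## 7. Comparison with the printed statements

**Ties.** In [1], the second event in $X_\varepsilon$ is written as $\{f(x)\le0,\ f(x-\varepsilon u_i)>0\text{ for }i=1,2\}$, with $f=-\infty$ outside $W$. It agrees almost surely with ours when $\mathbf P(f(x)=0)=0$ for all $x$, and in particular under (A).

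Under (B), the integral in (1) is the same for both conventions, since a regular function has a null zero set. The lattice sum, however, needs our convention. For $f=\frac12-x_1-x_2$ on $[0,1]^2$ and $\varepsilon=1/(2j)$, the printed sum is $(j+1)-(j-1)=2$, whereas $\chi(F)=1$.

**Corners.** Theorem 7 of [1] omits the corner condition in (B). Our proof that $\mathbf E\,n(F)$ and $\mathbf E\,n(F^c)$ are finite does not use it. Regularity and (1) can fail without it. For $f=-x_1-x_2$ on $[0,1]^2$, the rest of (B) holds and $F=\{0\}$, so $\chi(F)=1$ while the integral in (1) is $0$.

**The boundary term.** The perimeter term in Theorem 1 of [1] abbreviates the directional expression in Theorem 9 there. In the notation of [1], $\ell_1=\operatorname{Per}_{u_2}(W)$ and $\ell_2=\operatorname{Per}_{u_1}(W)$. That expression equals the middle term of (2) once $\overline{\operatorname{Per}_{u_i}}$ is defined as $2\sigma_i$. The factor $2$ is missing from the printed definition, but is present in the Gaussian formulas of [1, Theorem 13].

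**Area and perimeter.** Theorem 9 of [1] also lists the mean area and perimeter of $F$. The identity $\mathbf E|F|=|W|\theta$ is Fubini's theorem.

For the perimeter, let $\gamma_A(\varepsilon)=|A\setminus(A-\varepsilon u_i)|$. Galerne [12] proved that, for every measurable $A$ of finite area, $2\gamma_A(\varepsilon)/\varepsilon$ tends to the directional perimeter $\operatorname{Per}_{u_i}(A)\in[0,\infty]$. Since $\gamma_A$ is subadditive, the convergence is monotone along $\varepsilon=2^{-j}$. By stationarity,
$$\mathbf E\gamma_F(\varepsilon)=\big(|W|-\gamma_W(\varepsilon)\big)q_i+\gamma_W(\varepsilon)\theta.$$
Monotone convergence gives $\mathbf E\operatorname{Per}_{u_i}(F)=2\sigma_i|W|+\operatorname{Per}_{u_i}(W)\,\theta$. Summing over $i$ gives the remaining identity.

## References

[1] R. Lachièze-Rey, *Bicovariograms and Euler characteristic of random fields excursions*, Stochastic Process. Appl. 129 (2019); arXiv:1510.00502.

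[2] R. Lachièze-Rey, *Bicovariograms and Euler characteristic of regular sets*, Math. Nachr. 291 (2018); arXiv:1510.00501. Results are numbered as cited in [1].

[3] R. J. Adler and J. E. Taylor, *Random Fields and Geometry*, Springer, 2007.

[4] J. Rataj, *Mean Euler characteristic of stationary random closed sets*, arXiv:2004.14642.

[5] H. Biermé and A. Desolneux, *The effect of discretization on the mean geometry of a 2D random field*, Ann. H. Lebesgue 4 (2021), 1295–1345.

[6] K. Mischaikow and T. Wanner, *Probabilistic validation of homology computations for nodal domains*, Ann. Appl. Probab. 17 (2007); arXiv:0707.4588.

[7] D. Beliaev and S. Muirhead, *Discretisation schemes for level sets of planar Gaussian fields*, Comm. Math. Phys. 359 (2018); arXiv:1702.02134.

[8] M. F. Sykes and J. W. Essam, *Exact critical percolation probabilities for site and bond problems in two dimensions*, J. Math. Phys. 5 (1964), 1117–1127.

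[9] E. V. Bulinskaya, *On the mean number of crossings of a level by a stationary Gaussian process*, Theory Probab. Appl. 6 (1961), 435–438.

[10] F. Nazarov and M. Sodin, *Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions*, J. Math. Phys. Anal. Geom. 12 (2016), 205–278.

[11] L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljević, *Coarse nodal count and topological persistence*, arXiv:2206.06347.

[12] B. Galerne, *Computation of the perimeter of measurable sets via their covariogram. Applications to random sets*, Image Anal. Stereol. 30 (2011), 39–51.
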